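\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\set}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
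\DeclareMathOperator*{\res}{res}
\numberwithin{equation}{section}

\title{The $x-y$ swap in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $x-y$ symmetry of topological recursion extends from plane curves to
Calabi--Yau threefolds. Let $X\subset\C^4$ be a smoothing of a canonical quasi-homogeneous
isolated singularity. A coordinate on $\C^4$ defines a pencil of surfaces on $X$. Under a
non-degeneracy condition we attach to this pencil a topological recursion, in which the spectral
curve is replaced by a local system, possibly with infinite monodromy. We prove that the free
energies and the periods of the correlation differentials do not depend on the pencil, in any
genus. This yields exceptional versions of $p-q$ duality. For example, the $(3,4)$ and $(3,5)$
curves have the same free energies as cameral curves of types $E_6$ and $E_8$, and there is a
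duality that exchanges $E_6$ with $E_8$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\part{Formulations and results}

\section{Pre-introduction}

Topological recursion \cite{EO07} starts from a curve with two functions $x$ and $y$, and takes
all its residues at the critical points of $x$. A basic question is to what extent the output
depends on this choice. For the correlation differentials, the effect of exchanging $x$ and $y$ is
given by a universal formula \cite{ABDKS22}. Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and
Shadrin \cite{ABDKS23} identified this formula with a Fourier transform, deduced that it
preserves KP integrability, and connected it with the $p-q$ duality of minimal strings
\cite{KM95}. Their later papers \cite{ABDKS24a,ABDKS24b} settle KP integrability of the
recursion, and \cite{CH26} extends the duality to the Bouchard--Eynard recursion on $(r,s)$
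curves. The invariance of the free energies is more delicate and fails without hypotheses, see
\cite{EO08,BS11,EO13,Hoc25}.

In all these dualities the two recursions live on the same curve. String theory suggests a larger
symmetry. There a curve $H(x,y)=0$ stands for the threefold $uv=H(x,y)$, and the free energies
should be invariants of the threefold. The function $x$ fibres this threefold into surfaces of
type $A$. The same threefold may also be fibred into surfaces of type $D$ or $E$, or into surfaces
whose monodromy group is infinite. Most threefolds are not of the form $uv=H$ at all.

We establish this larger symmetry for smoothings of canonical quasi-homogeneous hypersurface
singularities, the class of threefolds singled out in \cite{SV99}. Theorem~\ref{thm:kernel}
constructs the Bergman kernel of a pencil of surfaces, and hence a topological recursion. The main
result, Theorem~\ref{thm:main}, says that different pencils give the same free energies and the
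same periods of the correlation differentials.

The main application is Corollary~\ref{cor:exceptional}, which equates topological recursions of
different Dynkin types. Physicists expect the corresponding field theories to be isomorphic
\cite{CNV10}, but we know of no earlier proof of such an equality for topological recursion. The
Fourier transform of \cite{ABDKS23} does not apply, because the two sides have no common spectral
curve.

\subsection{Notation}
We write $\ii=\sqrt{-1}$, $\set n=\{1,\dots,n\}$ and $z_I=(z_i)_{i\in I}$. The inequality
$\wt\psi<w$ means that every monomial of the polynomial $\psi$ has weight less than $w$. Homology
has complex coefficients. The Leray residue is denoted by $\Res$, and the residue in one variable
by $\res$.

\subsection{Organization of the paper}
Section~\ref{sec:intro1} states the main theorem and its applications. Section~\ref{sec:intro2}
defines the recursion of a pencil. Section~\ref{sec:intro3} states two structural propositions and
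derives the main theorem from them. The second part supplies the remaining proofs:
Section~\ref{sec:periods} treats periods, Section~\ref{sec:kernel} the kernel,
Section~\ref{sec:variation} the variation formulas, and Section~\ref{sec:degen} the degenerations.

\section{Introduction, part 1: threefolds, pencils and the main theorem}\label{sec:intro1}

\subsection{The threefolds}
Give the variables $x_1,\dots,x_4$ rational weights $0<q_i\le\frac12$. Let $f$ be a
quasi-homogeneous polynomial of weight $1$ with an isolated critical point. We assume that
\begin{equation}
0<\eps<1,\qquad \eps\coloneqq q_1+q_2+q_3+q_4-1 .
\end{equation}
The first inequality says that the singularity is canonical. The second one only excludes the
quadric.

Let $\cM$ be the affine space of polynomials $P=f+\psi$ with $\wt\psi<1$. Put
\begin{equation}
X_P=\{P=0\}\subset\C^4,\qquad \Omega=\Res\frac{dx_1\wedge dx_2\wedge dx_3\wedge dx_4}{P},
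\end{equation}
and let $\cM^\circ\subset\cM$ be the set where $X_P$ is smooth. We denote by
$\langle\cdot,\cdot\rangle$ minus the intersection form on $H_3(X_P)$, by $\rad$ its radical, and
by $2r$ its rank.

For $\wt\psi<1$ let $\eta_\psi\in H^3(X_P)$ be the derivative of $[\Omega]$ in the direction
$P+t\psi$. The role of holomorphic differentials is played by the space
\begin{equation}
\Phi=\{\eta_\psi:\ \wt\psi<1-\eps\}.
\end{equation}
It is a Lagrangian subspace of $(H_3(X_P)/\rad)^*$, see Lemma~\ref{lem:threefold}.

\begin{definition}
A \emph{polarization} at $P\in\cM^\circ$ is a maximal isotropic subspace
$\Lambda\subset H_3(X_P)$ on which no non-zero element of $\Phi$ vanishes identically.
\end{definition}

This is the analogue of a choice of $\fA$-cycles. The polarizations at $P$ form an affine space.
We transport them to nearby points of $\cM^\circ$ by the flat connection.

\subsection{Pencils}\label{sec:pencils}
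By a \emph{coordinate} we mean any member $x$ of any system of quasi-homogeneous coordinates on
$\C^4$ with Jacobian $1$. When one coordinate is under discussion, we choose the system so that
$x=x_4$, and we put $q=q_4$ and $f_0=f|_{x=0}$.

\begin{definition}
The coordinate $x$ is \emph{admissible} if $f_0$ has an isolated critical point and the
intersection form on $H_2(\{f_0=1\})$ is non-degenerate.
\end{definition}

Given the first condition, the second one holds if and only if no monomial has weight
$1-q_1-q_2-q_3=q-\eps$, see Lemma~\ref{lem:surface}. In particular, $x$ is admissible whenever
$f_0$ is of type $A$, $D$ or $E$, since then $q<\eps$.

Let $x$ be admissible, and let $S_x\subset X_P$ be its level surfaces. The spaces $V_x=H^2(S_x)$
of the smooth ones form a local system $V$. We identify $V_x$ with $H_2(S_x)$ using minus the
intersection form, which we denote by $(\cdot,\cdot)$. The section
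\begin{equation}
y(x)=[\Omega/dx]\in V_x
\end{equation}
replaces the function $y$ on a spectral curve.

We call $P$ \emph{Lefschetz} for $x$ if $X_P$ is smooth and every singular $S_x$ has just one
singular point, a node. This holds for generic $P$. We then denote the critical values of $x$ by
$c_1,\dots,c_N$ and the vanishing cycles by $\alpha_i$. We have $(\alpha_i,\alpha_i)=2$, and the
monodromy around $c_i$ is the reflection in $\alpha_i$. A one-dimensional cycle $\gamma$ in
$\C\setminus\{c_i\}$ with coefficients in $V$ sweeps out a $3$-cycle in $X_P$. Every class in
$H_3(X_P)$ arises in this way, and $\int_\gamma\Omega=\oint_\gamma y\,dx$.

In Section~\ref{sec:intro2} we run topological recursion with $\omega^{(0)}_1=y\,dx$ and a kernel
normalized on a polarization $\Lambda$. It produces $n$-differentials $\omega^{(g)}_n$ with values
in $V$ in each variable, and free energies $F_g$ for $g\ge2$. As usual, $F_1$ is defined only up
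to a constant.

\subsection{Independence of the pencil}

\begin{theorem}\label{thm:main}
\emph{Topological recursion does not depend on the pencil.} Let $x$ and $x^\vee$ be admissible
coordinates, let $P$ be Lefschetz for both, and let $\Lambda$ be a polarization at $P$. Then the
two recursions satisfy
\begin{equation}\label{eq:main-F}
dF_1=dF_1^\vee,\qquad F_g=F_g^\vee\quad(g\ge2).
\end{equation}
Moreover, for $2g-2+n>0$ and all $\gamma_1,\dots,\gamma_n\in H_3(X_P)$ we have
\begin{equation}\label{eq:main-omega}
\oint_{\gamma_1}\!\cdots\oint_{\gamma_n}\omega^{(g)}_n=
\oint_{\gamma_1}\!\cdots\oint_{\gamma_n}\omega^{\vee,(g)}_n .
\end{equation}
These quantities extend holomorphically to all pairs $(P,\Lambda)$ with $P\in\cM^\circ$. They are
invariant under the substitutions $x_i\mapsto x_i+\chi$ with $\wt\chi<q_i$.
\end{theorem}

The proof is in Section~\ref{sec:proof-main}. In general the two recursions have different numbers
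of critical points, local systems of different ranks, and different monodromy groups.

\begin{remark}
For a curve, the formula of \cite{ABDKS22} expresses $\omega^{\vee,(g)}_n$ as $\pm\omega^{(g)}_n$
plus terms that are exact in at least one variable. Equation~\eqref{eq:main-omega} extends this
cohomological content of the $x-y$ swap. We do not obtain a pointwise formula relating the
differentials of two pencils. We also do not treat pencils with degenerate intersection form.
\end{remark}

\subsection{Exceptional \texorpdfstring{$p-q$}{p-q} dualities}
If $f_0$ is of type $A$, $D$ or $E$, then $V_x$ is a Cartan subalgebra and $y(x)$ traces out a
cameral curve. If $P=x_1^2+x_2^2+H(x_3,x_4)$, the recursion of the pencil $x_4$ is the usual
recursion on the plane curve $H=0$, see Section~\ref{sec:duval}. In this case
Theorem~\ref{thm:main} for $x_3$ and $x_4$ is the classical $x-y$ symmetry. The other pencils give
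new identities.

\begin{corollary}\label{cor:exceptional}
Let $f=x_1^{p_1}+x_2^{p_2}+x_3^{p_3}+x_4^{p_4}$. In each row of the following table, which lists
the type of $f_0$, the recursions of all four pencils satisfy \eqref{eq:main-F} and
\eqref{eq:main-omega}.
\begin{center}
\begin{tabular}{c|cccc}
$(p_1,p_2,p_3,p_4)$&$x=x_4$&$x=x_3$&$x=x_2$&$x=x_1$\\ \hline
$(2,2,3,3)$&$A_2$&$A_2$&$D_4$&$D_4$\\
$(2,2,3,4)$&$A_2$&$A_3$&$E_6$&$E_6$\\
$(2,2,3,5)$&$A_2$&$A_4$&$E_8$&$E_8$\\
$(2,3,3,4)$&$D_4$&$E_6$&$E_6$&$*$\\
$(2,3,3,5)$&$D_4$&$E_8$&$E_8$&$*$\\
$(2,3,4,5)$&$E_6$&$E_8$&$*$&$*$
\end{tabular}
\end{center}
A star marks a pencil that is not of type $A$, $D$ or $E$. The same conclusion holds for the
exponents $(2,2,p,p')$ with $p,p'\ge2$ coprime, and for all pairwise coprime exponents $p_i\ge 2$
with $\sum1/p_i>1$.
\end{corollary}

\begin{proof}
We have to check admissibility. For $x_4$ it says that $\sum k_i/p_i=1$ has no solution in
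integers $k_1,k_2,k_3\ge1$, $k_4\ge0$, and similarly for the other coordinates. For the table this
is a direct check. In the two infinite families, among any three exponents there is one, say
$p_j$, that is coprime to all the others, unless $f_0$ is of type $A$. Then $p_j$ divides $k_j$,
so the sum exceeds $1$.
\end{proof}

\begin{remark}
The second row contains the spectral curves of the $(3,4)$ minimal string, that is, of the Ising
model coupled to gravity. Its first two entries are exchanged by $p-q$ duality, and the entry
$E_6$ is a third description of the same free energies. The types $E_7$ and $D_n$ arise in the same
way from $x_1^2+x_2^2+x_3^3+x_3x_4^3$ and $x_1^2+x_2^2+x_3^{n-1}+x_3x_4^2$, by comparing the
pencils $x_2$ and $x_4$.
\end{remark}

\section{Introduction, part 2: the recursion of a pencil}\label{sec:intro2}

In this section $x$ is admissible, $P$ is Lefschetz and $\Lambda$ is a polarization.

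\subsection{Regularity and boundary conditions}
Near $c_i$ the system $V$ becomes trivial on the disc with coordinate $z=\sqrt{x-c_i}$. A
$V$-valued function or $1$-form is \emph{regular} if it is holomorphic on $\C\setminus\{c_i\}$ and
its pull-backs to these discs are holomorphic. For a polynomial $\psi(x_1,\dots,x_4)$ put
\begin{equation}
s_\psi(x)=\Res\frac{\psi\,\nu}{P},\qquad e_\psi(x)=-\Res\frac{\psi\,\nu}{P^2},
\end{equation}
where $\nu=\pm dx_1\wedge dx_2\wedge dx_3$ and the sign is chosen so that $y=s_1$. The functions
$s_\psi$ and the forms $e_\psi dx$ are regular. For $\wt\psi<1$, the form $e_\psi dx$ is the
derivative of $y\,dx$ in the direction $\psi$. Here and below, derivatives along $\cM$ are taken at
fixed $x$.

Near $x=\infty$ the system $V$ does not depend on $P$ and has finite monodromy. Let $\cH_w$ be the
space of single-valued forms $u\,x^{w/q}dx/x$, where $u$ is a multivalued flat section. Let $\cH$
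be the space of germs at infinity of $V$-valued forms of polynomial growth. Such a germ expands as
$\sum_{w\le w_0}\theta_w$ with $\theta_w\in\cH_w$. For $w\ne0$ the pairing
$\res_\infty(\int\theta,\theta')$ between $\cH_{-w}$ and $\cH_w$ is perfect.

For $P=f$ and quasi-homogeneous $\psi$ of weight $w+1-\eps$, the form $e_\psi dx$ lies in $\cH_w$.
Let $E_w\subset\cH_w$ be the space of these forms.

\begin{definition}
For each $w>0$ choose a complement $\cL_w$ to $E_w$ in $\cH_w$. Put $\cL_0=0$ and
$\cL_{-w}=\cL_w^\perp$. The space $\cL=\{\theta\in\cH:\theta_w\in\cL_w\text{ for all }w\}$ is
called a \emph{boundary condition}.
\end{definition}

We fix a boundary condition for each pencil. Theorem~\ref{thm:main} holds for any choice, and it
also applies to one pencil with two different boundary conditions.

\subsection{The kernel}
Let $I\in V\otimes V$ be the flat tensor dual to $(\cdot,\cdot)$.

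\begin{theorem}\label{thm:kernel}
There is a unique bidifferential $B(x,x')$ with values in $V_x\otimes V_{x'}$ that has the
following properties as a form in $x$:
\begin{enumerate}
\item it is regular except for a pole at $x'$ with principal part $I\,dx\,dx'/(x-x')^2$;
\item its germ at infinity lies in $\cL$;
\item its periods over $\Lambda$ vanish.
\end{enumerate}
This bidifferential is symmetric.
\end{theorem}

We prove this in Section~\ref{sec:kernel}, where $B$ is given by an explicit formula.

\begin{remark}
If $q>\eps$, then $y$ is a non-zero regular function that vanishes at infinity. In that case no
kernel can be holomorphic at infinity. This is why boundary conditions are needed.
\end{remark}

\subsection{The recursion}\label{sec:recursion}
Let $U$ be the disjoint union of small $z$-discs $U_i$ over the points $c_i$. For a $V$-valued
function or form $\theta$, put $\theta^\loc=(\alpha_i,\theta)/2$ on $U_i$. On $U_i\times U_j$ put
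\begin{equation}\label{eq:Bloc}
B^\loc=\tfrac14(\alpha_i\otimes\alpha_j,B)+\tfrac12\delta_{ij}\frac{dx\,dx'}{(x-x')^2}.
\end{equation}
The only pole of $B^\loc$ is $dz\,dz'/(z-z')^2$, and $dy^\loc\neq0$ at $z=0$. So
$(U,x,y^\loc,B^\loc)$ is a local spectral curve in the sense of \cite{Eyn14,DOSS14}. We drop the
superscript when no confusion can arise. For forms defined near $\partial U$, with zero period on
each boundary circle, set
\begin{equation}
\ell_\theta\,\omega=\frac1{2\pi\ii}\oint_{\partial U}\Big(\int\theta\Big)\,\omega .
\end{equation}

We use the following known properties of topological recursion on a local curve, with
$\omega^{(0)}_1=y\,dx$ and $\omega^{(0)}_2=B$. We call $(g,n)$ stable if $2g-2+n>0$.

\smallskip\noindent\textbf{(T1)} \cite{EO07,BEO15}. The stable $\omega^{(g)}_n$ are symmetric and
have poles only at the critical points. They are uniquely determined by two conditions. The first
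consists of the loop equations: near each critical point the expressions
\begin{gather}
\omega^{(g)}_{n+1}(z,z_{\set n})+\omega^{(g)}_{n+1}(-z,z_{\set n}),\label{eq:L1}\\
\omega^{(g-1)}_{n+2}(z,-z,z_{\set n})+\sum_{\substack{g_1+g_2=g\\ J_1\sqcup J_2=\set n}}
\omega^{(g_1)}_{|J_1|+1}(z,z_{J_1})\,\omega^{(g_2)}_{|J_2|+1}(-z,z_{J_2})\label{eq:L2}
\end{gather}
are holomorphic functions of $x$ times $dx$ and $dx^2$, respectively. The second is the projection
property
\begin{equation}\label{eq:proj}
\omega^{(g)}_{n+1}(z_0,z_{\set n})=\sum_i\res_{z=0\in U_i}\Big(\int^zB(z_0,\cdot)\Big)\,
\omega^{(g)}_{n+1}(z,z_{\set n}).
\end{equation}
By the residue theorem, \eqref{eq:proj} says that $\ell_{B(z_0,\cdot)}\omega^{(g)}_{n+1}=0$ for
$z_0$ inside $U$.

\smallskip\noindent\textbf{(T2)} \cite{Eyn14,DOSS14}. Let $b_{i,k}$ be the coefficient of
$z^{2k}dz$ in $B(z,\cdot)$ for $z\in U_i$. A stable $\omega^{(g)}_n$ is a finite linear combination
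of products of the forms $b_{i,k}$. The coefficients depend only on the odd parts of $y$ and $B$.
Multiplying $y$ by a constant $t$ multiplies $\omega^{(g)}_n$ by $t^{2-2g-n}$.

\smallskip\noindent\textbf{(T3)} \cite[Section~6]{EO07}, and \cite[Appendix~A]{ABDKS24a} for local
curves. Keep $x$ and $y$ fixed and vary $B$ by $\dot B=\sum\kappa_{ij}v_i\otimes v_j$, where
$\kappa$ is symmetric and the $v_i$ are holomorphic. Then, modulo holomorphic forms in $z$,
\begin{equation}
\dot\omega^{(g)}_1(z)\equiv\frac12\sum_{i,j}\kappa_{ij}\Big(
\ell_{v_i}\ell_{v_j}\omega^{(g-1)}_3(z,\cdot,\cdot)
+2\sum_{h=1}^{g-1}\ell_{v_i}\omega^{(h)}_2(z,\cdot)\;\ell_{v_j}\omega^{(g-h)}_1\Big).
\end{equation}

\smallskip
In our situation each $b_{i,k}$ is the local component of a $V$-valued form on the whole line. This
form has no residues, lies in $\cL$, and has zero periods over $\Lambda$. So by (T2) the stable
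$\omega^{(g)}_n$ extend to $V$-valued differentials, and their periods are well defined. Finally,
we put
\begin{equation}
F_g=\frac{\ell_{y\,dx}\,\omega^{(g)}_1}{2-2g}\quad(g\ge2),\qquad
\Theta_g(\xi)=\ell_{\xi(y)\,dx}\,\omega^{(g)}_1\quad(g\ge1),
\end{equation}
where $\xi$ is a tangent vector to $\cM$. We will see that the $1$-form $\Theta_g$ is closed, and
that it equals $dF_g$ for $g\geq2$. By definition, $dF_1=\Theta_1$.

\subsection{Cameral curves and plane curves}\label{sec:duval}
Let $f_0$ be of type $A$, $D$ or $E$. Then $E_w=\cH_w$ for all $w\ge0$ by \eqref{eq:annihilator}
below. Hence $\cL$ is unique and consists of the forms holomorphic at infinity. The
Weyl-invariant polynomials of $y$ are single-valued, locally bounded and of polynomial growth, so
they are polynomials in $x$. These are the equations of a cameral curve.

Now let $P=x_1^2+x_2^2+H(x_3,x)$, with $H$ monic of degree $m$ in $x_3$. Two roots
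$x_3^{(j)},x_3^{(k)}$ of $H$ give a cycle $\alpha_{jk}$ in $S_x$ with period
$\pm\pi(x_3^{(j)}-x_3^{(k)})$. Attach the vector $\lambda_j=\frac1m\sum_k\alpha_{jk}$ to the $j$-th
sheet of the curve $H=0$. This identifies the first homology of the curve with $H_3(X_P)$. Since
$(\lambda_j,\lambda_k)=\delta_{jk}-\frac1m$, the form
\begin{equation}\label{eq:Bm}
(\lambda\otimes\lambda,B)+\frac1m\frac{dx\,dx'}{(x-x')^2}
\end{equation}
is the Bergman kernel of the compactified curve normalized on $\Lambda$. Its odd part at the
critical points agrees with that of \eqref{eq:Bloc}. By (T2) we recover the usual recursion with
$y=\pm\pi x_3$.

\begin{remark}
The relation between cameral curves and threefolds fibred in $ADE$ surfaces is studied in
\cite{DDP07}. Periods of vanishing cycles were used as the input of a local recursion by Milanov
\cite{Mil14}, in order to compute the ancestor potential of a singularity.
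\end{remark}

\section{Introduction, part 3: the mechanism behind the swap}\label{sec:intro3}

We show that the dependence of $\Theta_g$ on $\Lambda$, and its singularities on $\cM$, can be
described without reference to the pencil. Homogeneity then leaves no room for a difference between
two pencils.

\subsection{Weights}
For $t>0$ put $P_t=tP(t^{-q_1}x_1,\dots,t^{-q_4}x_4)$. This multiplies the coefficient of a
monomial of weight $w$ by $t^{1-w}$. Thus all coordinates on $\cM$ have positive weights, and the
periods of $\Omega$ have weight $\eps$. Taylor expansion at $f$ gives the following principle.

\smallskip\noindent\textbf{(W)} A holomorphic function on $\cM$ of weight $w$ is a polynomial. It is
constant if $w=0$ and zero if $w<0$. A holomorphic $1$-form on $\cM$ of weight $w\le0$ is zero.

\subsection{Variation of the threefold and of the polarization}
Choose a symplectic basis $\fA_i,\fB_i$ of $H_3/\rad$ with $\fA_i\in\Lambda$. Let $[v_i]\in\Phi$ be
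the classes with $\int_{\fA_j}[v_i]=\delta_{ij}$, and put $\tau_{ij}=\int_{\fB_j}[v_i]$. Define
\begin{equation}
W^{(0)}_{ij}=\frac{\tau_{ij}}{2\pi\ii},\qquad
W^{(g)}_{i_1\dots i_n}=\frac1{(2\pi\ii)^n}\oint_{\fB_{i_1}}\!\cdots\oint_{\fB_{i_n}}\omega^{(g)}_n
\quad\text{for stable }(g,n).
\end{equation}

\begin{proposition}\label{prop:variation}
On the Lefschetz locus the following statements hold.
\begin{enumerate}
\item The form $\Theta_g$ is closed and has weight $(2-2g)\eps$. For $g\ge2$ it equals $dF_g$, and
$F_g$ has the same weight.
\item There are local vector fields $D_i$ with $D_i[\Omega]=[v_i]$ such that
\begin{equation}\label{eq:DW}
W^{(g)}_i=\Theta_g(D_i),\qquad W^{(g)}_{i_0i_1\dots i_n}=D_{i_0}W^{(g)}_{i_1\dots i_n}.
\end{equation}
\item Move $\Lambda$ by replacing $\fA_i$ with $\fA_i-t\sum_j\kappa_{ij}\fB_j$, where $\kappa$ is
symmetric. Then
\begin{equation}\label{eq:anomaly}
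\frac{\partial\Theta_g}{\partial t}\Big|_{t=0}=\pi\ii\sum_{i,j}\kappa_{ij}\;
d\Big(W^{(g-1)}_{ij}+\sum_{h=1}^{g-1}W^{(h)}_iW^{(g-h)}_j\Big).
\end{equation}
\end{enumerate}
\end{proposition}

This is proved in Section~\ref{sec:variation}. The vector fields $D_i$ may depend on the pencil.

\subsection{Degenerations in codimension one}
We call $P_0\in\cM$ \emph{mild} for $x$ if two conditions hold. First, all singular points of the
surfaces $S_x$ are of type $A_1$ or $A_2$. Second, either $X_{P_0}$ is smooth, or its only
singular point is a node that is also a node of the surface passing through it.

Suppose that $X_{P_0}$ has one node. Let $\delta\in H_3(X_P)$ be its vanishing cycle, and put
$a=\int_\delta\Omega$. The function $a$ is a local equation of the discriminant. Let $\Lambda$ be a
maximal isotropic subspace containing $\delta$. The periods $\int_\gamma\eta_\psi$ with
$\gamma\in\Lambda$ and $\wt\psi<1-\eps$ are holomorphic near $P_0$. We call $\Lambda$
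\emph{adapted} if this pairing has rank $r$ at $P_0$. This condition does not involve a pencil, and
adapted subspaces exist by Lemma~\ref{lem:threefold}.

Let $G_g(a)$ be the free energy of the Gaussian curve $y^2=x^2/4-a/(2\pi\ii)$. Its well-known
values, which we will not need for $g\ge2$, are
\begin{equation}
G_1=-\frac1{12}\log a,\qquad G_g=\frac{B_{2g}}{2g(2g-2)}\Big(\frac a{2\pi\ii}\Big)^{2-2g},
\end{equation}
where $B_{2g}$ are the Bernoulli numbers.

\begin{proposition}\label{prop:degen}
The points that are not mild lie in a subvariety of $\cM$ of codimension at least two. Let $P_0$ be
mild and $g\ge1$.
\begin{enumerate}
\item If $X_{P_0}$ is smooth and $\Lambda$ is a polarization at $P_0$, then $\Theta_g$ extends
holomorphically to a neighbourhood of $P_0$.
\item If $X_{P_0}$ has a node and $\Lambda$ is adapted, then $\Theta_g-dG_g(a)$ extends
holomorphically to a neighbourhood of $P_0$.
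\end{enumerate}
\end{proposition}

The first assertion is Lemma~\ref{lem:codim}. The rest is proved in Section~\ref{sec:degen}.

\begin{remark}
Equation \eqref{eq:anomaly} is a form of the holomorphic anomaly equation \cite{BCOV94}, which was
derived for spectral curves in \cite{EMO07}. Proposition~\ref{prop:degen}(2) is the conifold gap.
The idea that these two properties determine the free energies of a non-compact threefold is due to
\cite{HK07,HKR08}. For topological recursion on curves, gap theorems were proved in
\cite{IILZ25,CCFZ26,Gap26}, and regularity under collisions of critical points was studied in
\cite{BE13,BBCKS23}. We give a direct proof in the setting needed here.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}
For a monomial $\chi$ with $\wt\chi<q_i$, consider the vector field $P\mapsto\chi\,\partial_iP$ on
$\cM$. We call these vector fields \emph{vertical}. The flow of such a field is the substitution
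$x_i\mapsto x_i+t\chi$. It preserves the volume form of $\C^4$ and the space of polynomials of
weight less than $1-\eps$. Hence it preserves $[\Omega]$ and $\Phi$, and therefore also $[v_i]$ and
$\tau_{ij}$.

By Lemma~\ref{lem:threefold}, the locally defined period map $P\mapsto[\Omega]$ has constant rank
on $\cM^\circ$, and the vertical fields span the kernel of its differential. Call a function or a
closed $1$-form \emph{basic} if it is annihilated by the vertical fields. Equivalently, it is
locally pulled back from the image of the period map.

We prove by induction on $g\ge1$ that, for every polarization, $\Theta_g$ and $\Theta_g^\vee$ are
basic and equal. Assume this in all genera $1\le h<g$. The fields $D_i$ and $D_i^\vee$ project to
the same vector field $[v_i]$ on the image of the period map. By \eqref{eq:DW}, all functions
$W^{(h)}_{i_1\dots i_n}$ with $0\le h<g$ are therefore basic and are the same for both pencils. So
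the right-hand side of \eqref{eq:anomaly} is basic and is the same for both pencils.

Let $\xi$ be the vertical field given by $\chi$ and $i$. By \eqref{eq:anomaly}, the function
$\Theta_g(\xi)$ has zero derivative along the space of polarizations. This space is connected, so
$\Theta_g(\xi)$ does not depend on $\Lambda$. It is thus a single-valued function on the Lefschetz
locus. Near a mild point we may compute it with a subspace $\Lambda$ as in
Proposition~\ref{prop:degen}. Since $\xi a=0$, it extends across that point. By Hartogs' theorem it
is holomorphic on $\cM$. Its weight is
\[
(2-2g)\eps-(q_i-\wt\chi)<0,
\]
so it vanishes by (W). Hence $\Theta_g$ is basic, and so is $\Theta_g^\vee$.

In the same way, \eqref{eq:anomaly} shows that $\Theta_g-\Theta_g^\vee$ does not depend on
$\Lambda$. Near a point that is mild for both pencils we use the same $\Lambda$ for both. At a node
the two terms $dG_g(a)$ cancel. So the difference extends to a holomorphic $1$-form on $\cM$. Its
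weight is $(2-2g)\eps\le0$, and it vanishes by (W). This completes the induction.

For $g\ge2$, contraction of $\Theta_g$ with the Euler vector field gives $(2-2g)\eps F_g$. This
proves \eqref{eq:main-F}. We have also seen that the $\fB$-periods of $\omega^{(g)}_n$ and
$\omega^{\vee,(g)}_n$ agree. Their periods over $\Lambda$ vanish, so \eqref{eq:main-omega} follows.
Proposition~\ref{prop:degen}(1) and Hartogs' theorem extend $\Theta_g$ to all pairs $(P,\Lambda)$
with $P\in\cM^\circ$. The functions $W$ extend too, since they are obtained from $\Theta_g$ and
$\tau_{ij}$ by differentiating along the $[v_i]$. All these objects are basic, which is the stated
invariance under substitutions. \qed

\part{Details and proofs}

\section{Periods}\label{sec:periods}

\subsection{Facts from singularity theory}
Let $h$ be $f$ or $f_0$, in $n=4$ or $n=3$ variables. Consider the space of polynomials $P$ of the
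form $h$ plus terms of weight less than $1$. For $f_0$ we denote this space by $\cM_0$. It also
satisfies (W). We use the following standard facts \cite{Mil68,AGV88}. The scaling $P\mapsto P_t$
reduces them to the local theory of $h$.

\smallskip\noindent\textbf{(S1)} Every $P$ has only isolated critical points. The smooth
hypersurfaces $P=0$ form a locally trivial fibration, and Picard--Lefschetz theory applies to it.
Outside codimension two, a singular hypersurface has just one node. Let $t$ be the critical value
of $P$ near this node. The period of $\Res\psi\,d^nx/P$ over the vanishing cycle is $t^{n/2-1}$
times a holomorphic function, which is a unit for $\psi=1$. The periods over cycles orthogonal to
the vanishing cycle are holomorphic. For $n=4$ every period has the form $p_1+p_2\,t\log t$ with
$p_1,p_2$ holomorphic.

\smallskip\noindent\textbf{(S2)} Let $\phi_k$ be a monomial basis of the Jacobi ring of $h$. The
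numbers $\sigma_k=\wt\phi_k+\sum_{i\le n}q_i-1$ are symmetric about $n/2-1$. The classes
$\Res\phi_kd^nx/(h-1)$ form a basis of the middle cohomology of $\{h=1\}$. They are eigenvectors of
the monodromy with eigenvalues $e^{2\pi\ii\sigma_k}$. The radical of the intersection form is the
space of invariant cycles.

\smallskip
Note that $-\Res\psi\,d^nx/P^2$ is the derivative of $\Res\psi\,d^nx/P$ with respect to the
constant term of $P$.

\subsection{The threefolds}
Let $\psi_k$ be a monomial basis of the Jacobi ring of $f$. Put
\[
\eta_k=-\Res\frac{\psi_k\,d^4x}{P^2},\qquad w_k=\wt\psi_k+\eps-1 .
\]
The periods of $\eta_k$ have weight $w_k$. The numbers $w_k$ are symmetric about $0$, and the
smallest one is $\eps-1$. Thus $|w_k|<1$.

By induction on the weight, any polynomial $\psi$ with $\wt\psi<w$ can be written as
\begin{equation}\label{eq:division}
\psi=\sum_{\wt\psi_k<w}t_k\psi_k+\sum_i\chi_i\,\partial_iP,\qquad t_k\in\C,\quad
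\wt\chi_i<w-1+q_i .
\end{equation}
If $w\le1$, then $\chi_i$ does not contain $x_i$. In that case
$\chi_i\partial_iP/P^2=-\partial_i(\chi_i/P)$, so $\eta_{\chi_i\partial_iP}=0$.

The argument in the next lemma follows the ideas of \cite{VG82}.

\begin{lemma}\label{lem:threefold}
\begin{enumerate}
\item For $P\in\cM^\circ$ the classes $\eta_k$ form a basis of $H^3(X_P)$. On polynomials of weight
less than $1$, the map $\psi\mapsto\eta_\psi$ has constant rank. Its kernel is spanned by the
polynomials $\chi\,\partial_iP$ with $\wt\chi<q_i$.
\item The space $\Phi$ has the basis $\{\eta_k:w_k<0\}$. It annihilates $\rad$ and is Lagrangian in
$(H_3/\rad)^*$.
\item If $X_{P_0}$ has just one singular point, a node, then an adapted $\Lambda$ exists.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The monodromy is generated by transvections, so the determinant of the period matrix of the
$\eta_k$ is single-valued. By (S1) it has at most logarithmic growth at a general point of the
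discriminant. Hence it is holomorphic on $\cM$. Its weight is $\sum w_k=0$, so it is constant. At
$P=f-1$ homogeneity gives $\eta_k=-(w_k+1)[\psi_k\Omega]$, so the constant is non-zero by (S2). The
remaining claims of (1), and the first claim of (2), now follow from \eqref{eq:division}.

(2) Write the intersection form as $\sum\Pi^{kl}\eta_k\otimes\eta_l$. The inverse of the period
matrix also has logarithmic growth. So the single-valued functions $\Pi^{kl}$ are holomorphic on
$\cM$, of weight $-w_k-w_l$. They vanish if $w_k+w_l>0$ and are constant if $w_k+w_l=0$.

At $P=f-1$, by (S2), the radical is spanned by the dual basis vectors $\eta^k$ with $w_k=0$. Hence
$r=\#\{k:w_k<0\}$, and the matrix $(\Pi^{kl})_{w_k,w_l\ne0}$ is invertible at this point. It is
block triangular, so its constant blocks with $w_k=-w_l$ are invertible. Consequently, for every
$P\in\cM^\circ$, the intersection form maps the span of $\{\eta^k:w_k>0\}$ isomorphically onto
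$\Phi$. This span is isotropic and has dimension $r$, which proves (2).

(3) Let $T$ be the Picard--Lefschetz transformation of $\delta$, acting on cohomology. With the
appropriate sign, the classes $\tilde\eta_k=T^{\pm\log a/2\pi\ii}\eta_k$ are single-valued near
$P_0$, hence holomorphic. They agree with the $\eta_k$ on $\delta^\perp$. Their determinant is the
same constant as in (1), so they form a basis at $P_0$. Those with $w_k<0$ span there a Lagrangian
subspace $\Phi_0$.

The monomial $1$ has $w_k=\eps-1<0$. The period of the corresponding class over $\delta$ is the
derivative of $a$ with respect to the constant term of $P$, which is non-zero. So $\delta$ does not
lie in the Lagrangian subspace $\Phi_0^\perp/\rad$. This subspace therefore has a Lagrangian
complement containing $\delta$. The preimage of that complement in $H_3$ is adapted.
\end{proof}

\subsection{The surfaces}
Assume that $f_0$ has an isolated critical point. Let $\phi_k$ be a monomial basis of its Jacobi
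ring, and write $s_k=s_{\phi_k}$ and $e_k=e_{\phi_k}$. These classes make sense for every smooth
surface in $\cM_0$. Their weights are $\sigma_k=\wt\phi_k+\eps-q$ and $\sigma_k-1$.

\begin{lemma}\label{lem:surface}
The coordinate $x$ is admissible if and only if no monomial has weight $q-\eps$. In that case all
products $(e_\psi,s_\chi)$ are polynomials in $(x,P)$, and $\det\big((e_k,s_l)\big)$ is a non-zero
constant.
\end{lemma}

\begin{proof}
By (S2) the intersection form is degenerate if and only if some $\sigma_k$ is an integer. The
$\sigma_k$ are greater than $-1$ and symmetric about $\frac12$, so this happens if and only if some
$\sigma_k$ is zero. A monomial of weight $q-\eps=1-q_1-q_2-q_3$ does not contain $x$, and its weight
is less than that of every $\partial_if_0$. So it is one of the $\phi_k$. This proves the first
claim.

For the second claim we may assume that $\psi$ and $\chi$ are monomials in $x_1,x_2,x_3$. Near a
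surface with one node, split $V$ into $\C\alpha$ and $\alpha^\perp$. By (S1), $(\alpha,s_\chi)$ and
$(\alpha,e_\psi)$ are holomorphic multiples of $t^{1/2}$ and $t^{-1/2}$, and the other components
are holomorphic. Thus $(e_\psi,s_\chi)$ is holomorphic on $\cM_0$, and it is a polynomial by (W).
The determinant has weight $\sum(2\sigma_k-1)=0$. It is non-zero at $f_0-1$, where
$e_k=-\sigma_ks_k$.
\end{proof}

Let $s^k$ be the basis dual to $e_k$. By the lemma, the $s^k$ and the $s_k$ are polynomial
combinations of each other. Let $P$ be Lefschetz. The product of a regular function and a regular
form is an entire function times $dx$. Pairing with $s^k$, or with $e_kdx$, we conclude that
\begin{equation}\label{eq:modules}
\cE=\bigoplus_k\C[x]\,e_k\,dx\qquad\text{and}\qquad\cS=\bigoplus_k\C[x]\,s_k
\end{equation}
are exactly the spaces of regular forms and of regular functions of polynomial growth.

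\subsection{A dimension count}

\begin{lemma}\label{lem:codim}
A generic $P\in\cM$ is Lefschetz. The points that are not mild lie in a subvariety of codimension
at least two.
\end{lemma}

\begin{proof}
We first show that the surfaces with a singular point other than $A_1$ or $A_2$ have codimension at
least three in $\cM_0$. This space is invariant under translations. So it suffices to show that,
among the polynomials singular at the origin, those with a worse singularity there have codimension
at least two.

The quadratic part of $f_0$ is a non-degenerate form in the variables of weight $\frac12$, since
otherwise its kernel would consist of critical points. All other quadratic monomials have weight
less than $1$, so their coefficients are free. Therefore corank at least two occurs in codimension
at least three. The locus of corank one is an irreducible hypersurface if it is non-empty, and the
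kernel of the Hessian runs through a dense set of directions on it. If this locus is non-empty,
then some $q_i$ with $i\le3$ is less than $\frac12$. In that case a generic polynomial has a
non-zero cubic part. Indeed, either some cubic monomial has weight less than $1$, or
$q_1,q_2,q_3\ge\frac13$ and $f_0$ must itself contain cubic terms. So a generic point of corank one
is of type $A_2$, as required.

The map $\cM\times\C\to\cM_0$, $(P,c)\mapsto P|_{x=c}$, is a submersion. Hence the polynomials $P$
for which some $S_x$ has a singularity worse than $A_2$ have codimension at least two. In the same
way, (S1) shows that a generic $P$ is Lefschetz.

It remains to consider singular $X_P$. The variety of pairs $(P,p)$ with $P(p)=0$ and $dP(p)=0$ is
irreducible of dimension $\dim\cM-1$, because these equations just determine the constant and
linear terms of $P$. The Hessian determinant of $P$ in $x_1,x_2,x_3$ does not depend on those terms.
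It is not identically zero, since that of $f_0$ is not. So it vanishes on a subvariety of dimension
at most $\dim\cM-2$. Together with (S1), this finishes the proof.
\end{proof}

\section{Construction of the kernel}\label{sec:kernel}

\subsection{Cycles}
Let $P$ be Lefschetz. Up to homotopy, $X_P$ is obtained from a smooth surface $S_x$ by attaching
$N$ thimbles along the vanishing cycles. So $H_3(X_P)$ consists of the combinations of thimbles with
zero boundary. The thimble at $c_i$ can be replaced by a loop around $c_i$ with coefficient
$\pm\alpha_i/2$. Hence the map $H_1(\C\setminus\{c_i\};V)\to H_3(X_P)$ is onto. Its kernel is
spanned by the small loops around the $c_i$ with invariant coefficients.

The form $\langle\cdot,\cdot\rangle$ pulls back to the intersection form with coefficients in $V$,
which is the signed sum of the products $(u,u')$ over the crossings of two cycles. By Poincar\'e
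duality, $\rad$ is spanned by the loops around infinity with invariant coefficients. Since
$\cL_0=0$, the periods over $\rad$ of a form in $\cL$ without residues vanish.

Let $\theta,\theta'$ be $V$-valued meromorphic forms without residues, including at infinity.
Stokes' theorem gives the Riemann bilinear relation
\begin{equation}\label{eq:bilinear}
\sum_{\mathbb{P}^1}\res\Big(\int\theta,\theta'\Big)=\frac1{2\pi\ii}\sum_i
\Big(\oint_{\fA_i}\theta\oint_{\fB_i}\theta'-\oint_{\fB_i}\theta\oint_{\fA_i}\theta'\Big).
\end{equation}
If both forms lie in $\cL$, the residue at infinity is zero, because $\cL_{-w}=\cL_w^\perp$.

\subsection{A decomposition at infinity}
The surface $f|_{x=1}=0$ is smooth, by the Euler identity. For large $x$, scaling identifies $S_x$
with a small deformation of this surface. It follows that $x^je_kdx$ and $x^js_k$ have expansions
in decreasing weights, with coefficients polynomial in $P$. Their leading terms are their values
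for $P=f$. By Lemma~\ref{lem:surface}, these leading terms, taken for all $j\in\mathbb Z$, are
bases of the homogeneous forms and of the homogeneous functions at infinity. The forms of weight
$w$ with $j\ge0$ are a basis of $E_w$. Let $S_w$ be the span of the functions of weight $w$ with
$j\ge0$.

Take $P=f$ and a homogeneous function $s$. It satisfies $\res_\infty(s,x^je_kdx)=0$ for all $k$ and
all $j\ge0$ if and only if all $(s,e_k)$ are polynomials. By Lemma~\ref{lem:surface} this means
that
\begin{equation}\label{eq:annihilator}
S_{-w}\ \text{is the annihilator of}\ E_w .
\end{equation}
Admissibility gives $S_0=0$, so $E_0=\cH_0$. For $w>0$ we have $\cH_w=E_w\oplus\cL_w$. Passing to
annihilators, we get $\cH_{-w}=dS_{-w}\oplus\cL_{-w}$.

Let $\cE_{\ge0}$ be the span of the forms $x^je_kdx$, $j\geq0$, of non-negative weight. Let
$\cS_{<0}$ be the span of the functions $x^js_k$, $j\geq0$, of negative weight. The latter space is
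finite-dimensional and involves only $j=0$, because $\eps>0$. Subtracting leading terms from the top
weight downwards, we obtain in finitely many steps the decomposition
\begin{equation}\label{eq:decomp}
\cH=\cE_{\ge0}\oplus d\cS_{<0}\oplus\cL\qquad\text{for every }P\in\cM .
\end{equation}
Let $\varpi$ be the projection to $\cL$. Applied to a form defined on the whole line, it subtracts
a regular form. The coefficients of that form are linear in finitely many coefficients of the
expansion at infinity, and polynomial in $P$.

\begin{lemma}\label{lem:firstkind}
Taking periods is an isomorphism $\cE\cap\cL\to\Phi$. The forms $\varpi(e_{\psi_k}dx)$ with $w_k<0$
are a basis of $\cE\cap\cL$. Each of them is the derivative of $y\,dx$ along a polynomial vector
field on $\cM$.
\end{lemma}

\begin{proof}
If $\chi$ does not contain $x_i$, then
\begin{equation}\label{eq:exact}
e_{\chi\partial_iP}=0\quad(i\le3),\qquad e_{\chi\partial_4P}\,dx=ds_\chi\quad(i=4).
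\end{equation}
Let $w_k<0$. The form $e_{\psi_k}dx$ has only terms of negative weight. So
$\varpi(e_{\psi_k}dx)=e_{\psi_k}dx-ds_\chi$ with $\wt\chi<q-\eps$. This is the derivative of
$y\,dx$ in the direction $\psi_k-\chi\partial_4P$, and its periods are those of $\eta_k$. By
Lemma~\ref{lem:threefold}, it remains to show that these forms span $\cE\cap\cL$.

Let $v\in\cE\cap\cL$. Its leading weight is negative, since $E_w\cap\cL_w=0$ for $w\ge0$. By
\eqref{eq:modules}, $v=e_\psi dx$ with $\wt\psi<1-\eps$. Equations \eqref{eq:division} and
\eqref{eq:exact} give $v=\sum_{w_k<0}t_ke_{\psi_k}dx+ds_{\chi_4}$, where $s_{\chi_4}\in\cS_{<0}$.
Now apply $\varpi$.
\end{proof}

Let $v_i\in\cE\cap\cL$ be the forms with classes $[v_i]$. The lemma provides vector fields $D_i$
with $D_i(y)\,dx=v_i$. It also gives the following uniqueness statement.

\smallskip\noindent\textbf{(U)} A regular form that lies in $\cL$ and has zero periods over
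$\Lambda$ is zero.

\subsection{Proof of Theorem~\ref{thm:kernel}}
Uniqueness follows from (U). For existence, put
\begin{equation}\label{eq:Bformula}
B_0(x,x')=d_{x'}\sum_k\frac{e_k(x)\,dx\otimes s^k(x')}{x-x'},\qquad
B=\varpi B_0-\sum_iv_i\otimes\oint_{\fA_i}\varpi B_0 ,
\end{equation}
where $\varpi$ and the integrals act on the first variable. Since $\sum e_k\otimes s^k=I$, the form
$B_0$ has the required pole and is regular elsewhere. So $B$ has all three properties.

Apply \eqref{eq:bilinear} to $B(\cdot,x')$ and $B(\cdot,x'')$. The right-hand side vanishes, and
only the residues at $x'$ and $x''$ remain. This gives the symmetry of $B$. \qed

\smallskip
Applying \eqref{eq:bilinear} to $v_i$ and $B(\cdot,x')$, and then using \eqref{eq:proj}, we also
get, for stable $(g,n)$,
\begin{equation}\label{eq:Bperiods}
\oint_{\fB_i}B=2\pi\ii\,v_i,\qquad
\oint_{\fB_i}\omega^{(g)}_n=2\pi\ii\,\ell_{v_i}\omega^{(g)}_n .
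\end{equation}

\section{Variation formulas}\label{sec:variation}

Here we prove Proposition~\ref{prop:variation}, adapting the variation formulas of \cite{EO07} to
pencils. Let $\xi$ be a vector field on the Lefschetz locus and put $\eta=\xi(y)\,dx$. Write
$b_i=b_{i,0}$. For a regular form $\theta$, let $\theta(0_i)$ be the value of $\theta^\loc/dz$ at
the centre of $U_i$.

\subsection{The Rauch formula}
At fixed $x$ we have $\xi z=-\xi c_i/(2z)$. So if $\theta$ is a family of forms regular at $c_i$,
then $\xi\theta$ has the same pole at $c_i$ as $\frac12\xi c_i\,\theta(0_i)\,b_i$. The space $\cL$,
the polarization, and the principal part of $B$ on the diagonal do not depend on $P$. By (U),
\begin{equation}\label{eq:rauch}
\xi B=\frac12\sum_i\xi c_i\;b_i\otimes b_i,\qquad
\xi v_j=\frac12\sum_i\xi c_i\;v_j(0_i)\,b_i .
\end{equation}
Write $y^\loc=y_iz+O(z^3)$ on $U_i$. Then $\ell_\eta b_i=\eta(0_i)=-y_i\,\xi c_i$. The loop
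equations give $\omega^{(0)}_3=-\sum_ib_i^{\otimes3}/(2y_i)$. Hence
$\xi B=\ell_\eta\omega^{(0)}_3$. We also note that the projection property implies
\begin{equation}\label{eq:isotropy}
\ell_{b_i}\omega^{(g)}_n=0\qquad\text{for stable }(g,n).
\end{equation}

\subsection{Variation of the differentials}
We claim that, for all $g\ge0$ and $n\ge1$,
\begin{equation}\label{eq:var}
\xi\,\omega^{(g)}_n=\ell_\eta\,\omega^{(g)}_{n+1}.
\end{equation}
For $(g,n)=(0,1)$ this is Cauchy's formula, and for $(0,2)$ we have just proved it. In the stable
range the left-hand sides are determined recursively by the linearizations of the conditions in
(T1). So it suffices to check that the right-hand sides satisfy these linearized conditions.

For the loop equations, apply $\ell_\eta$ to one of the passive variables in \eqref{eq:L1} and
\eqref{eq:L2}. The linearized projection property reads
\[
\ell_{B(z_0,\cdot)}\,\ell_\eta\,\omega^{(g)}_{n+1}+\ell_{\xi B(z_0,\cdot)}\,\omega^{(g)}_n=0 .
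\]
The first term vanishes by (T1), and the second by \eqref{eq:rauch} and \eqref{eq:isotropy}. This
proves \eqref{eq:var}.

The same argument applies to the rescaling of $y$ with $B$ fixed, since
$\ell_{y\,dx}\omega^{(0)}_3=0$. With (T2) it gives the dilaton equation
$\ell_{y\,dx}\omega^{(g)}_{n+1}=(2-2g-n)\omega^{(g)}_n$.

\subsection{Proof of Proposition~\ref{prop:variation}}
(1) For $g\ge2$, equation \eqref{eq:var} and the dilaton equation give
\[
(2-2g)\,\xi F_g=\ell_\eta\omega^{(g)}_1+\ell_\eta\ell_{y\,dx}\omega^{(g)}_2=(2-2g)\,\Theta_g(\xi).
\]
For commuting fields $\xi,\xi'$, with $\eta'=\xi'(y)\,dx$, we have
$\xi'\Theta_1(\xi)=\ell_{\xi'\xi(y)dx}\,\omega^{(1)}_1+\ell_\eta\ell_{\eta'}\omega^{(1)}_2$. This is
symmetric in $\xi$ and $\xi'$, so $\Theta_1$ is closed. The scaling $P\mapsto P_t$, $x\mapsto t^qx$
multiplies $y\,dx$ by $t^\eps$. It preserves $\cL$, and hence $B$. The weights now follow from
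(T2).

(2) By \eqref{eq:Bperiods}, in the stable range
$W^{(g)}_{i_1\dots i_n}=\ell_{v_{i_1}}\cdots\ell_{v_{i_n}}\omega^{(g)}_n$. In particular,
$W^{(g)}_i=\Theta_g(D_i)$. When we differentiate this expression, the terms containing $\xi v_j$
vanish by \eqref{eq:rauch} and \eqref{eq:isotropy}. Therefore
\begin{equation}\label{eq:xiW}
\xi W^{(g)}_{i_1\dots i_n}=\ell_\eta\,\ell_{v_{i_1}}\cdots\ell_{v_{i_n}}\omega^{(g)}_{n+1}.
\end{equation}
This also holds for $(g,n)=(0,2)$, as one sees by integrating $\xi B=\ell_\eta\omega^{(0)}_3$ over
two $\fB$-cycles. Taking $\xi=D_{i_0}$ gives \eqref{eq:DW}.

(3) The derivative $\dot B$ at $t=0$ is regular and lies in $\cL$. Differentiating the
normalization gives $\oint_{\fA_i}\dot B=\sum_j\kappa_{ij}\oint_{\fB_j}B$. By \eqref{eq:Bperiods}
and (U), we get $\dot B=2\pi\ii\sum\kappa_{ij}v_i\otimes v_j$. Now apply $\ell_\eta$ to the formula
in (T3) and use \eqref{eq:xiW}. \qed

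\section{Degenerations}\label{sec:degen}

It remains to prove parts (1) and (2) of Proposition~\ref{prop:degen}. Fix a mild point $P_0$ and a
subspace $\Lambda$ as in the statement. Around each value of $x$ where $S_x$ is singular, choose a
small disc and a much smaller concentric inner disc. We take $P$ so close to $P_0$ that all its
critical values lie in the inner discs. The annuli between the two discs are called \emph{collars}.
We say that a quantity defined for Lefschetz $P$ \emph{extends} if it extends holomorphically to
all $P$ near $P_0$.

\subsection{Local curves}
Let $p$ be a singular point of one of the surfaces of $X_{P_0}$, of type $A_{m-1}$ with
$m\in\{2,3\}$. By the splitting lemma and the preparation theorem, the surfaces near $p$ are given
by
\[
uv=H(s,x,P),
\]
where $H$ is monic of degree $m$ in $s$. The local coordinates $u,v,s$ depend holomorphically on
$(x,P)$. Let $U_p$ be the curve $H=0$. It is an $m$-sheeted cover of the disc. If $X_{P_0}$ is
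smooth at $p$, then $U_p$ is a disc for all $P$ near $P_0$. If $p$ is the node of $X_{P_0}$, then
$m=2$, and $U_p$ is an annulus that is pinched at $a=0$.

The form $\Omega/dx$ is a unit times $du\wedge ds/u$. Two roots $s^{(j)},s^{(k)}$ of $H$ give a
vanishing cycle $\alpha_{jk}$, which is a union of orbits of the circle action on $(u,v)$.
Integrating over the orbits first, we find
\begin{equation}\label{eq:Y}
(\alpha_{jk},y)=Y(s^{(j)},x,P)-Y(s^{(k)},x,P),
\end{equation}
where $Y$ is holomorphic and $\partial_sY\ne0$.

As in Section~\ref{sec:duval}, attach the vector $\lambda_j=\frac1m\sum_k\alpha_{jk}$ to the $j$-th
sheet. Pairing with it turns $V$-valued functions and forms into scalar ones on $U_p$. On
$U_p\times U_p$ we use the kernel \eqref{eq:Bm}. On $U_p\times U_{p'}$ with $p\ne p'$ we use
$(\lambda\otimes\lambda,B)$. The latter has no pole, because the vanishing cycles of different
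points of one surface are orthogonal. For Lefschetz $P$ we obtain a spectral curve
$\bigsqcup U_p$. Its odd parts at the critical points are those of Section~\ref{sec:recursion}. By
(T2) it gives the same forms $\Theta_g$.

\begin{lemma}\label{lem:collar}
Over the collars, $y$ and $B$ extend.
\end{lemma}

\begin{proof}
The sections $y$, $e_k$, $s_k$ and $s^k$ are holomorphic in $(x,P)$ outside the inner discs. We
claim that every $\gamma\in\Lambda$ is represented by a cycle that avoids these discs. Write
$\gamma$ as a combination of thimbles, and consider the part belonging to one point $p$.

Suppose that $X_{P_0}$ is smooth at $p$. The $m-1$ vanishing cycles of these thimbles are then
linearly independent. On their span the monodromy $T$ around the disc is a Coxeter element, so
$T-1$ is invertible. Hence this part of $\gamma$ can be replaced by a loop around the disc with a
suitable coefficient.

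Suppose that $p$ is the node. There are two thimbles with the same vanishing cycle $\alpha$. Their
difference $\delta$ is the loop around the disc with coefficient $\alpha/2$. The sum of their
multiplicities in $\gamma$ is $\pm\langle\delta,\gamma\rangle=0$. So this part of $\gamma$ is a
multiple of $\delta$, and the claim follows.

The matrix $(\int_{\fA_i}\eta_k)_{w_k<0}$ is invertible at $P_0$ by the choice of $\Lambda$. So the
forms $v_i$ extend, by Lemma~\ref{lem:firstkind}. Every ingredient of \eqref{eq:Bformula} now
extends.
\end{proof}

\begin{lemma}\label{lem:primitive}
Let $\theta$ be a family of exact holomorphic forms on $U_p$, defined for Lefschetz $P$, that
extends over the collar. Then $\theta$ has a primitive on $U_p$ that extends over the collar.
\end{lemma}

\begin{proof}
If $U_p$ is a disc, integrate from a point of its boundary. In the nodal case we may assume that
$H=s^2-(x-c_1)(x-c_2)$. The part of $\theta$ that is even in $s$ comes from the disc, and we
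integrate it there. The odd part has a unique odd primitive $G$. The function $G/s$ is holomorphic
in $x$ on the disc, so $\oint G\,dx/s=0$ over one boundary circle. Since $\oint dx/s=\pm2\pi\ii$,
this condition fixes the constant of integration holomorphically in $P$.
\end{proof}

In the nodal case, the period of a form around the annulus is its period over $\delta$. Since
$\delta\in\Lambda$, the lemma applies to $B(z_0,\cdot)$ on a slightly smaller disc, when $z_0$ lies
outside that disc. It applies to $\xi(y)\,dx$ whenever $\xi a=0$.

\subsection{The recursion along the boundary}
We use the method of \cite{BE13} to move the recursion to the collars. Let $z^1=z,z^2,\dots,z^m$ be
the points of $U_p$ over $x(z)$. For a constant $t$ put
\begin{equation}
Q^{(g)}_n(t)=\sum\ \prod_b\omega^{(g_b)}_{|b|}(b),\qquad\text{with }\omega^{(0)}_1
\text{ replaced by }(y-t)\,dx .
\end{equation}
The sum is over the partitions of $\{z^1,\dots,z^m\}\cup z_{\set n}$ into blocks $b$, each
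containing $k_b\ge1$ of the points $z^j$, and over the genera with $\sum_b(g_b+k_b-1)=g$.

For $m=2$ this is \eqref{eq:L2} with $y$ shifted by $t$. For $m=3$, consider a critical point where
$z^1$ and $z^2$ meet. The point $z^3$ either lies in a block of $z^1$ or $z^2$, where it acts as one
more passive variable, or it lies in a separate holomorphic factor. So the loop equations apply
again. In both cases $Q^{(g)}_n(t)/dx^m$ is polynomial in $t$ and holomorphic in $x$, on any disc
whose preimage does not contain the points $z_{\set n}$.

Now set $t=y(z)$. For stable $(g,n+1)$ we get
\[
Q^{(g)}_n(y(z))=\omega^{(g)}_{n+1}(z,z_{\set n})\,\Delta(z)+R^{(g)}_n(z;z_{\set n}),\qquad
\Delta(z)=dx^{m-1}\prod_{j\ge2}\big(y(z^j)-y(z)\big).
\]
Here $R^{(g)}_n$ involves only differentials $\omega^{(g')}_{n'}$ with $2g'+n'<2g+n+1$. Each of its
terms contains at most $m-2$ factors $\omega^{(0)}_1$. By \eqref{eq:Y}, the form $dx^m/\Delta$ is a
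unit times $dx/\partial_sH$, so it is holomorphic on the smooth curve $U_p$. Therefore
$\omega^{(g)}_{n+1}$ and $-R^{(g)}_n/\Delta$ have the same principal parts at the critical points.
It follows that
\begin{align}
\omega^{(g)}_{n+1}(z_0,z_{\set n})&=-\frac1{2\pi\ii}\sum_p\oint_{\Gamma_p}
\Big(\int^zB(z_0,\cdot)\Big)\frac{R^{(g)}_n(z;z_{\set n})}{\Delta(z)},\label{eq:contour}\\
\Theta_g(\xi)&=-\frac1{2\pi\ii}\sum_p\oint_{\Gamma_p}
\Big(\int^z\xi(y)\,dx\Big)\frac{R^{(g)}_0(z)}{\Delta(z)}.\label{eq:contourTheta}
\end{align}
The contour $\Gamma_p\subset U_p$ lies over a circle in the collar, chosen so that
$z_0,\dots,z_n$ are outside it. In the nodal case \eqref{eq:contourTheta} requires $\xi a=0$.

The denominator $\Delta$ has no zeros over the collars. By Lemmas~\ref{lem:collar}
and~\ref{lem:primitive} and induction on $2g+n$, formula \eqref{eq:contour} shows that all
$\omega^{(g)}_n$ extend over the collars. Then \eqref{eq:contourTheta} shows that $\Theta_g(\xi)$
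extends. This proves Proposition~\ref{prop:degen}(1). In the nodal case it proves that
$\Theta_g(\xi)$ extends for every holomorphic vector field $\xi$ with $\xi a=0$.

\subsection{The pole at a node}
Let $X_{P_0}$ have a node $p$, and complete $a$ to local coordinates $(a,t_1,t_2,\dots)$ on $\cM$.
The monodromy around $a=0$ fixes $\Lambda$. By part (1), the form $\Theta_g$ is therefore
single-valued and holomorphic for $a\ne0$. We have shown that its components along the $dt_j$
extend. Since $\Theta_g$ is closed,
\[
\Theta_g=\sum_{k\ge1}C_k\,a^{-k}\,da+(\text{a holomorphic form}),
\]
where the $C_k$ are constants. The Euler vector field is holomorphic, and its Lie derivative
multiplies $a^{-k}da$ by $(1-k)\eps$. As $\Theta_g$ has weight $(2-2g)\eps$, only $C_{2g-1}$ can be
non-zero.

We compute $C_{2g-1}$ as the limit of $a^{2g-1}\Theta_g(\partial_a)$, as $P$ tends to $P_0$ through
Lefschetz points. By (T2), this quantity equals $\ell_\eta\omega^{(g)}_1$ for the recursion with
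$y$ replaced by $y/a$, where $\eta=\partial_a(y)\,dx$. On the annulus $U_p$ use the coordinate
$\zeta$ defined by
\[
x=\frac{c_1+c_2}2+\frac{c_1-c_2}4\big(\zeta+\zeta^{-1}\big),\qquad
s=\frac{c_1-c_2}4\big(\zeta-\zeta^{-1}\big),\qquad\frac{dx}s=\frac{d\zeta}\zeta .
\]
We orient $\delta$ so that it corresponds to the unit circle. An odd holomorphic form on $U_p$ is
$\beta(x)\,dx/s$. If it extends over the collar, then by Cauchy's formula $\beta$ is holomorphic in
$(x,P)$ on the whole disc. On compact subsets of the punctured $\zeta$-plane the form therefore
converges to a multiple of $d\zeta/\zeta$, and this multiple is determined by its period.

Apply this to $\eta$, whose period is $1$. Apply it also, in each variable, to
$B-d\zeta\,d\zeta'/(\zeta-\zeta')^2$, which is odd and holomorphic and has zero period. Finally, by
\eqref{eq:Y}, the function $y$ on $U_p$ is $s$ times a unit. We obtain
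\begin{equation}\label{eq:gausslimit}
\frac{y\,dx}a\to-\frac{(\zeta-\zeta^{-1})^2}{4\pi\ii}\,\frac{d\zeta}\zeta,\qquad
\eta\to\frac1{2\pi\ii}\frac{d\zeta}\zeta,\qquad
B\to\frac{d\zeta\,d\zeta'}{(\zeta-\zeta')^2}.
\end{equation}
These are the data of the Gaussian curve at $a=1$, together with the derivative of its $1$-form in
$a$. The same argument shows that $B$ stays bounded when one argument lies in such a compact set
and the other lies over a collar.

Now use \eqref{eq:contour} for the rescaled recursion, with $\Gamma_p$ shrunk to two fixed circles
$|\zeta|=\rho^{\pm1}$. At any other point $p'$ the denominator $\Delta$ has order $a^{1-m}$. The
numerator is $O(a^{2-m})$, provided the lower differentials are bounded. So these points contribute
$O(a)$. By induction on $2g+n$, all stable differentials are bounded, and on $U_p$ they converge to
those of the Gaussian curve. For the same reason, the points $p'\ne p$ contribute $O(a)$ to
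$\ell_\eta\omega^{(g)}_1$. The residues at $\zeta=\pm1$ converge to their Gaussian values by
\eqref{eq:gausslimit}.

Thus $C_{2g-1}=G_g'(1)$. Since $G_g'(a)=G_g'(1)\,a^{1-2g}$, the form $\Theta_g-dG_g(a)$ is
holomorphic. This completes the proof of Proposition~\ref{prop:degen}, and with it the proof of
Theorem~\ref{thm:main}. \qed

\end{document}
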